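# The Lukacs–Olkin–Rubin theorem without densities and without invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X,Y$ be independent random positive definite matrices whose sum is not concentrated on an affine hyperplane. We prove that if $X+Y$ is independent of $(X+Y)^{-1/2}X(X+Y)^{-1/2}$, then $X$ and $Y$ are Wishart with a common scale. No density, moment or invariance assumption is made. Under a necessary nondegeneracy condition on the quotient, the theorem also covers singular matrices. We then treat every measurable division algorithm on every proper open convex cone: the only nondegenerate solutions are Riesz laws on homogeneous cones. As an application we give a goodness-of-fit test for the full Wishart family that has guaranteed finite-sample level and is consistent against every alternative.

## 1. Introduction

Can the Wishart law be recognized from matrices that have been normalized by their sum? Hadjicosta and Richards [HR] base a goodness-of-fit test on such normalized matrices. They take the shape parameter as known. Because matrices do not commute, they prove consistency only against densities that are orthogonally invariant after standardization. An invariance assumption of the same kind has limited the underlying characterization problem since 1962.

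Write $W_d(p,\Sigma)$ for the law on positive semidefinite $d\times d$ matrices with Laplace transform $\det(I+\Sigma^{-1}\theta)^{-p}$. Here $\Sigma>0$ and $p\in\{\frac12,1,\dots,\frac{d-1}2\}\cup(\frac{d-1}2,\infty)$.

### Known results

Lukacs [Lu] proved that independent, nonconstant, positive random variables $X,Y$ are gamma with a common scale if and only if $X+Y$ and $X/(X+Y)$ are independent. The matrix versions are of two kinds.

* **With invariance.** Olkin and Rubin [OR], and Casalis and Letac [CL] on symmetric cones, characterize the Wishart laws assuming that the law of the quotient is orthogonally invariant. See [BHM] for homogeneous cones.
* **With densities.** For the symmetric square root, Bobecka and Wesołowski [BW] replace invariance by strictly positive, twice differentiable densities. The regularity was lowered to continuity by Kołodziejek [K1] and to measurability by Gselmann [G], still with strictly positive densities. For the Cholesky root, Hassairi, Lajmi and Zine [HLZ] obtain the Riesz laws from smooth positive densities. Kołodziejek [K2] treats differentiable homogeneous division algorithms and positive continuous densities, and reduces the problem to a functional equation.

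Two questions were left open.

1. Can densities and invariance be removed simultaneously? This is stated as a challenge by Letac and Wesołowski [LW, §2] and in [K2, §1].
2. Does some division algorithm characterize laws other than the Wishart and Riesz laws [K2, §§1, 4]?

We answer the first question positively and the second negatively.

### New results

**Theorem 1.** Let $d\ge2$. Let $X,Y$ be independent random positive semidefinite $d\times d$ matrices with $V=X+Y$ almost surely invertible. Suppose that $U=V^{-1/2}XV^{-1/2}$ is independent of $V$, and that one of the following holds:

* **(a)** $X$ and $Y$ are a.s. positive definite, and $V$ is not concentrated on an affine hyperplane of the space of symmetric matrices;
* **(b)** for symmetric $\ell$, the variable $\operatorname{tr}(\ell U)$ is a.s. constant only if $\ell\in\mathbb RI$.

Then $X\sim W_d(p,\Sigma)$ and $Y\sim W_d(q,\Sigma)$ for some $p,q>0$ and $\Sigma>0$.

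With (b) this is an exact characterization. For a Wishart pair with invertible sum, $U$ is independent of $V$ and orthogonally invariant [CL]. The traceless symmetric matrices form an irreducible $O(d)$-module, so if (b) failed, $U$ would be scalar. The independent matrices $X,Y$ would then lie on a fixed ray, which they do not.

Some nondegeneracy is needed, as diagonal matrices with independent gamma entries show. Positive definiteness cannot be dropped from (a). Indeed, let $s,t>1$ be independent with arbitrary densities, and put $X=(s,1)'(s,1)$ and $Y=(1,t)'(1,t)$. Then $V$ lies in no hyperplane, but $U=\operatorname{diag}(1,0)$.

For the second question, let $\Omega$ be a nonempty open convex cone in a Euclidean space $E$, with $\overline\Omega$ containing no line. Let $\Omega^*$ be its open dual cone and $G$ its group of linear automorphisms. Fix $e\in\Omega$.

Suppose a closed subgroup $H\subset G$ is transitive on $\Omega$. Call a continuous $f:\Omega\to(0,\infty)$ an *$H$-power* if, for each $h\in H$, the ratio $f(hx)/f(x)$ does not depend on $x$. A *Riesz law* has a density $f(x)e^{-\langle\sigma,x\rangle}$, where $\sigma\in\Omega^*$ and $f$ is a $T$-power for a connected, simply transitive group $T\subset G$ that is triangular in some basis of $E$.

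**Theorem 2.** Let $X,Y$ be independent random vectors in $\Omega$, and let $V=X+Y$. Let $w:\Omega\to G$ be any Borel map with $w(V)e=V$ a.s., and put $U=w(V)^{-1}X$. The following are equivalent.

* **(i)** $U$ is independent of $V$ and is not concentrated on an affine hyperplane.
* **(ii)** There are a closed transitive subgroup $H\subset G$, $H$-powers $f_1,f_2$, and elements $\sigma\in\Omega^*$, $g_0\in G$, such that $X,Y$ have densities $f_1e^{-\langle\sigma,\cdot\rangle}$, $f_2e^{-\langle\sigma,\cdot\rangle}$, and $w(v)\in Hg_0$ for almost every $v$.

In that case $\Omega$ is homogeneous, and $X,Y$ have Riesz laws for the same triangular group.

For positive definite matrices, the conclusion is that the two densities are proportional to
$$\prod_{j=1}^d{\det}_j(k'xk)^{s_{ij}}\;e^{-\operatorname{tr}\Sigma x},\qquad i=1,2, \tag{1}$$
where $k\in O(d)$ and $\det_j$ is the $j$th leading principal minor.

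Section 2 contains two lemmas used in both proofs. Sections 3 and 4 prove Theorem 1, Section 5 proves Theorem 2, and Section 6 gives the test.

## 2. Exponential tilting

Write $\eta(x)=\langle\eta,x\rangle$, and write $x\le y$ if $y-x\in\overline\Omega$. Let $U$ be a random vector with $0\le U\le e$ such that
$$\delta:=\min\bigl\{\mathbb E[\eta(U)\eta(e-U)]:\ \eta\in\overline{\Omega^*},\ \eta(e)=1\bigr\}>0. \tag{2}$$
The minimum is over a compact set.

A *Lukacs system* is a random linear map $W$ with $W\overline\Omega\subset\overline\Omega$, independent of $U$, such that $X=WU$ and $Y=W(e-U)$ are independent. The map $W$ may be singular. Put
$$V=We,\qquad L(\theta)=\mathbb Ee^{-\theta(V)},\qquad\Theta=\{\theta:L(\theta)<\infty\}.$$

For $\theta\in\Theta$, let $\mathbb P_\theta$ have density $e^{-\theta(V)}/L(\theta)$. This density is a function of $W$, and it also factorizes in $X$ and $Y$. Hence *under $\mathbb P_\theta$, $W$ is again a Lukacs system, and the law of $U$ is unchanged.*

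**Lemma 3.** For $\eta\in\overline{\Omega^*}$ we have $\mathbb E\eta(V)<\infty$ and
$$\mathbb E\,\eta(V)^n\le n!\,(2/\delta)^{n-1}\bigl(\mathbb E\eta(V)\bigr)^n\qquad(n\ge1).$$
The convex set $\Theta$ is open and contains $\overline{\Omega^*}$.

*Proof.* Let $S=\eta(V)$, which we may assume is not a.s. zero. On $\{S>0\}$ put $B=\eta(X)/S=(W^*\eta/S)(U)$. By (2), $\mathbb E[B(1-B)\mid W]\ge\delta$. For $n\ge2$ we have $1-B^n-(1-B)^n\ge2B(1-B)$. Therefore
$$2\delta\,\mathbb ES^n\le\mathbb E[S^n-\eta(X)^n-\eta(Y)^n]\le\sum_{k=1}^{n-1}\binom nk\mathbb ES^k\,\mathbb ES^{n-k}, \tag{3}$$
where the last step uses the independence of $X$ and $Y$.

For $t>0$ let $\phi(t)=\mathbb E_{t\eta}S<\infty$. Inequality (3) with $n=2$, under $\mathbb P_{t\eta}$, gives $-\phi'\le\phi^2/\delta$. If $\phi(0+)=\infty$, this implies $\phi(t)\ge\delta/t$, which contradicts $\int_0^1\phi=-\log L(\eta)<\infty$. So $\mathbb ES<\infty$.

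By induction, (3) bounds $\mathbb ES^n/n!$ by $(2\delta)^{1-n}(\mathbb ES)^n$ times the $(n-1)$st Catalan number, which is at most $4^{n-1}$. Taking $\eta\in\Omega^*$ shows that $0$ is interior to $\Theta$. Applying this under each $\mathbb P_\theta$ shows that $\Theta$ is open. ∎

Let $m(\theta)=\mathbb E_\theta V=-\nabla\log L(\theta)$. Let $\Gamma_\theta=-Dm(\theta)$ be the covariance operator of $V$ under $\mathbb P_\theta$.

**Lemma 4.** Suppose that $V\in\Omega$ a.s. Suppose that for each compact $K\subset\Omega$, the operators $\Gamma_\theta$ with $m(\theta)\in K$ are uniformly positive definite. Then $m:\Theta\to\Omega$ is a diffeomorphism onto $\Omega$.

*Proof.* The Hessian of $\log L$ is positive definite, so $m$ is a diffeomorphism onto an open subset of $\Omega$. Suppose this subset is proper. Then there is a segment $(v_s)_{0\le s\le1}$ in $\Omega$ with $v_s=m(\theta_s)$ for $s<1$ and $v_1\notin m(\Theta)$.

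By hypothesis $\dot\theta_s$ is bounded. So is $\frac d{ds}\log L(\theta_s)=-\dot\theta_s(v_s)$. Hence $\theta_s$ converges to some $\theta_1$, and $L(\theta_1)<\infty$ by Fatou's lemma. As $\Theta$ is open, $m(\theta_1)=v_1$, a contradiction. ∎

## 3. Proof of Theorem 1 under (b)

We tilt until the eigenvalues of $V$ are widely separated. In the limit the symmetric square root becomes triangular, and this can be arranged in any orthonormal basis. The triangular limits determine the first two moments of $U$.

Here $E$ is the space of symmetric matrices, $\ell(x)=\operatorname{tr}(\ell x)$ and $e=I$.

First we check (2). Suppose $\eta(U)\in\{0,1\}$ a.s. for some $\eta\ge0$ of trace one. Then $U\xi\in\{0,\xi\}$ for a unit vector $\xi$ in the range of $\eta$. So $\zeta'U\xi=0$ for $\zeta\perp\xi$, contrary to (b). Thus (2) holds. It implies $\mathbb EU\ge\delta I$ and $\mathbb E(I-U)\ge\delta I$.

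### Step 1. Every positive definite matrix is a tilted mean

Let $\mathcal T$ be the set of laws of random $d\times d$ matrices $T$, taken independent of $U$, such that $\mathbb E\,TT'=I$ and
$$x=TUT',\qquad y=T(I-U)T'$$
are independent. Put $v=TT'=x+y$. Note that $\mathbb Ex\ge\delta I$ and $\mathbb Ey\ge\delta I$.

By Lemma 3, each moment of $T$ is bounded uniformly on $\mathcal T$. Independence is preserved by weak limits. So $\mathcal T$ is weakly compact, and moments are continuous on it.

We claim that $\ell(v)$ is not a.s. constant, for any member of $\mathcal T$ and any $\ell\ne0$. Suppose it is. By independence, $\ell(x)=\langle T'\ell T,U\rangle$ is constant too. By (b), $T'\ell T=sI$ a.s., and $s=\ell(v)/d$ is deterministic.

* If $s=0$, then $x\ell y=0$. So $(\mathbb Ex)\ell(\mathbb Ey)=0$ and $\ell=0$.
* If $s\ne0$, then $T$ is invertible and $v=s\ell^{-1}$ is constant. So $x$ is constant, and $U=T^{-1}x(T')^{-1}$ is a function of $T$. Being independent of $T$, it is constant, contrary to (b).

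This proves the claim. By compactness, $\operatorname{Var}\ell(v)\ge c_0|\ell|^2$ on $\mathcal T$ for some $c_0>0$.

Under $\mathbb P_\theta$, the law of $m(\theta)^{-1/2}V^{1/2}$ belongs to $\mathcal T$. Hence
$$\operatorname{Var}_\theta\ell(V)\ge c_0\,|m(\theta)^{1/2}\ell\,m(\theta)^{1/2}|^2 ,$$
and Lemma 4 gives $m(\Theta)=\Omega$.

### Step 2. A triangular limit

Fix any orthonormal basis of $\mathbb R^d$. Choose $\theta_n$ with $m(\theta_n)=\operatorname{diag}(n^{-2},n^{-4},\dots,n^{-2d})$. Consider $T^{(n)}=m(\theta_n)^{-1/2}V^{1/2}$ under $\mathbb P_{\theta_n}$.

Since $V^{1/2}$ is symmetric and positive definite, $T^{(n)}_{ij}=n^{i-j}T^{(n)}_{ji}$ and $T^{(n)}_{ii}>0$. So a subsequential limit $T$ in $\mathcal T$ is lower triangular with nonnegative diagonal. We use this $T$ in Steps 2–4.

Put $a=T_{11}$, $b=T_{21}$, $c=T_{22}$. Then
$$v_{11}=a^2,\quad v_{12}=ab,\quad v_{22}=b^2+c^2,\quad x_{11}=a^2U_{11},\quad x_{12}=abU_{11}+acU_{12}.$$
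Consequently
$$x_{12}y_{11}-y_{12}x_{11}=a^3c\,U_{12}. \tag{4}$$

Also
$$a^2c^2=v_{11}v_{22}-v_{12}^2\ge x_{11}y_{22}+x_{22}y_{11}-2x_{12}y_{12}.$$
The right side has positive expectation, because $x,y$ are independent with positive definite means. Hence $\mathbb Ec>0$.

### Step 3. Conditional moments

By (b) and (2), $U_{11}$ is nonconstant and $\tau:=\mathbb E[U_{11}(1-U_{11})]>0$. Put $\alpha=\mathbb EU_{11}$, and define $r>0$ by
$$\alpha(1-\alpha)=(1+1/r)\tau .$$

We recall Lukacs's scalar argument. Let $\phi(t)$ be the mean of $v_{11}$ after tilting by $e^{-tv_{11}}$. Independence of $x_{11}$ and $y_{11}$ gives $\tau(\phi^2-\phi')=\alpha(1-\alpha)\phi^2$, that is, $\phi'=-\phi^2/r$. The tilted means of $x_{11}$ and $y_{11}$ are $\alpha\phi$ and $(1-\alpha)\phi$. So $x_{11}$ and $y_{11}$ are gamma with shapes $\alpha r$ and $(1-\alpha)r$, and common rate $r/\phi(0)$. In particular $a>0$ a.s.

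Let $j\in\{1,2\}$. The same argument applies after a preliminary tilt by $e^{-sv_{j2}}$, for small real $s$. The shapes do not change, and the common rate $\rho_j(s)$ is analytic in $s$. Comparing the tilted and untilted densities of $x_{11}$ gives
$$\log\mathbb E[e^{-sx_{j2}}\mid x_{11}]=k_j(s)-\bigl(\rho_j(s)-\rho_j(0)\bigr)x_{11},$$
with $k_j$ analytic. The analogous formula holds for $y$, with the same $\rho_j$. So the conditional mean and variance of $x_{j2}$ given $x_{11}$ are affine in $x_{11}$, with the same slopes as for $y$.

Now $\mathbb E[x_{12}^2\mid x_{11}]\le x_{11}\mathbb E[x_{22}\mid x_{11}]$, and the right side tends to $0$ with $x_{11}$. So the conditional mean and variance of $x_{12}$ have zero intercept, and the same holds for $y_{12}$. The common slope of the conditional means is $\mathbb Ev_{12}/\mathbb Ev_{11}=0$. Thus, for some $\beta\ge0$,
$$\mathbb E[x_{12}\mid x_{11}]=\mathbb E[y_{12}\mid y_{11}]=0,\qquad \mathbb E[x_{12}^2\mid x_{11}]=\beta x_{11},\qquad \mathbb E[y_{12}^2\mid y_{11}]=\beta y_{11}. \tag{5}$$

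The pairs $(x_{11},y_{11})$ and $(a,U_{11})$ generate the same $\sigma$-field. Condition (4) and its square on it. Using (5) on the left, and the independence of $T$ and $U$ on the right, we get
$$\mathbb E[c\mid a]\;\mathbb E[U_{12}\mid U_{11}]=0,\qquad \mathbb E[c^2\mid a]\;\mathbb E[U_{12}^2\mid U_{11}]=\beta\,U_{11}(1-U_{11}).$$

Since $a$ and $U_{11}$ are independent and $\mathbb Ec>0$, the first identity gives
$$\mathbb E[U_{12}\mid U_{11}]=0. \tag{6}$$

The second gives $\mathbb E[c^2\mid a]\,\mathbb EU_{12}^2=\beta\tau$. By (b), $\mathbb EU_{12}^2>0$, so $\mathbb E[c^2\mid a]$ is constant. By (5), $\mathbb E[v_{12}^2\mid a]=\beta a^2$, so $\mathbb E[b^2\mid a]=\beta$. Hence $\mathbb E[v_{22}\mid a]$ is constant, and equals $1$. It follows that
$$\mathbb E[v_{11}v_{22}]=1,\qquad\mathbb Ev_{12}^2=\beta,\qquad 1-\beta=\mathbb Ec^2>0,\qquad\mathbb EU_{12}^2=\frac{\beta\tau}{1-\beta}. \tag{7}$$

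### Step 4. The first two moments of $U$ are invariant

Identity (6) holds in every orthonormal basis. So for orthonormal $\xi,\zeta$, the derivative of $\xi\mapsto\mathbb E(\xi'U\xi)^k$ in the direction $\zeta$ is
$$2k\,\mathbb E[(\xi'U\xi)^{k-1}\zeta'U\xi]=0.$$
The unit sphere is connected, so the law of $\xi'U\xi$ is the same for all unit $\xi$. In particular $\alpha,\tau,r$ do not depend on the basis, and $\mathbb EU=\alpha I$.

For any $\xi\in\mathbb R^d$, independence of $\xi'x\xi$ and $\xi'y\xi$ now gives
$$\mathbb E(\xi'v\xi)^2=(1+1/r)|\xi|^4 .$$
Comparing coefficients of $\xi_1^2\xi_2^2$ and using (7), we find $2+4\beta=2+2/r$. Hence
$$\beta=\frac1{2r},\qquad r>\frac12,\qquad \mathbb EU_{12}^2=\frac{\tau}{2r-1}.$$

The same comparison in $\mathbb E(\xi'U\xi)^2=|\xi|^4\,\mathbb EU_{11}^2$ gives $\mathbb E[U_{11}U_{22}]=\mathbb EU_{11}^2-2\mathbb EU_{12}^2$. So in every orthonormal basis,
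$$\mathbb E[U_{11}(1-U_{22})]=\tau\,\frac{2r+1}{2r-1}.$$
Diagonalizing a symmetric matrix $\ell$, we obtain
$$\mathbb E[\ell(U)\,\ell(I-U)]=\frac{\tau}{2r-1}\bigl[(2r+1)(\operatorname{tr}\ell)^2-2\operatorname{tr}\ell^2\bigr]. \tag{8}$$

### Step 5. Identification of the laws

We finish with the variance function method of [CL, LM]. Return to $X,Y,V$, and write $m=m(\theta)$. Since $\mathbb EU=\alpha I$, we have $\mathbb E_\theta X=\alpha m$. Apply (8) to $V^{1/2}\ell V^{1/2}$ and use the independence of $X$ and $Y$:
$$(2r+1)\,\mathbb E_\theta\ell(V)^2-2\,\mathbb E_\theta\operatorname{tr}(\ell V\ell V)=(2r+1-1/r)\,\ell(m)^2 .$$
In coordinates,
$$\mathbb E_\theta\bigl[(2r+1)V_{ij}V_{kl}-V_{ik}V_{jl}-V_{il}V_{jk}\bigr]=(2r+1-1/r)\,m_{ij}m_{kl}.$$

The three pairings of $i,j,k,l$ give a $3\times3$ linear system. Its eigenvalues $2r-1,\ 2r+2,\ 2r+2$ are nonzero, and its solution is
$$\mathbb E_\theta V_{ij}V_{kl}=m_{ij}m_{kl}+\frac{m_{ik}m_{jl}+m_{il}m_{jk}}{2r}.$$

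Thus $Dm(\theta)\ell=-m\ell m/r$, that is, $D(m^{-1})\ell=\ell/r$. With $\Sigma=r\,m(0)^{-1}$ we get $m(\theta)=r(\Sigma+\theta)^{-1}$. Integrating $\mathbb E_\theta X=\alpha m$ and $\mathbb E_\theta Y=(1-\alpha)m$ gives
$$X\sim W_d(\alpha r,\Sigma),\qquad Y\sim W_d((1-\alpha)r,\Sigma).\qquad∎$$

## 4. Proof of Theorem 1 under (a)

We show that under (a), $U$ lies in no affine hyperplane. Then (b) holds.

We use these facts from real algebraic geometry [BCR, §2.8]:

* A semialgebraic set has the same dimension as its Zariski closure.
* Semialgebraic bijections preserve dimension.
* A proper algebraic subset of an irreducible algebraic set has smaller dimension.
* A semialgebraic subset of $\mathbb R^k$ of dimension $k$ has nonempty interior.

They imply:

$(*)$ *A semialgebraic real-analytic function on a connected open subset of an affine space vanishes identically if it vanishes on a Zariski dense subset.*

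Let $S_X,S_Y,S_V$ be the supports in $\Omega$, and let $Z_X,Z_Y,Z_V$ be their Zariski closures in $E$. Independence of $X$ and $Y$ gives $Z_X+Z_Y\subset Z_V$.

Fix $u$ in the support of $U$ with $u$ and $I-u$ positive definite. The map $\varphi(v)=v^{1/2}uv^{1/2}$ is a semialgebraic, real-analytic homeomorphism of $\Omega$. Indeed, $\varphi(v)=x$ is equivalent to
$$v^{1/2}=u^{-1/2}(u^{1/2}xu^{1/2})^{1/2}u^{-1/2}.$$
Independence of $U$ and $V$ gives $\varphi(S_V)\subset S_X$, so $\dim Z_V\le\dim Z_X$. Using $I-u$ gives $\dim Z_V\le\dim Z_Y$. So all three sets have the same dimension $k$.

**The supports lie in finitely many parallel $k$-planes.** Let $C$ be a $k$-dimensional irreducible component of $Z_X$. The group $F=\{z:C+z=C\}$ is Zariski closed, hence a linear subspace.

Let $D$ be any irreducible component of $Z_Y$. The Zariski closure of $C+D$ is irreducible of dimension at most $k$, so it equals $C+y$ for every $y\in D$. Thus $D$ lies in a coset of $F$.

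Taking $\dim D=k$ shows that $\dim F=k$, and that $C$ and this $D$ are cosets of $F$. By symmetry, each component of $Z_X$ lies in a coset of $F$. So each of $Z_X,Z_Y,Z_V$ lies in finitely many cosets of $F$.

**Each lies in one plane.** Let $\mathcal C$ and $\mathcal V$ be the finite sets of cosets of $F$ that are entirely contained in $Z_X$ and $Z_V$, respectively.

If $Q\in\mathcal V$, then $S_V\cap Q$ is Zariski dense in $Q$. By $(*)$, $\varphi(Q\cap\Omega)\subset Z_X$. This image is connected, so it lies in one coset $Q'$. It is closed in $\Omega$, and it is open in $Q'$ by invariance of domain. Hence it equals $Q'\cap\Omega$, and $Q'\in\mathcal C$. Since $\varphi$ is injective, $|\mathcal V|\le|\mathcal C|$.

On the other hand $\mathcal C+y\subset\mathcal V$ for every $y\in S_Y$, so $\mathcal C+y=\mathcal V$. A nonempty finite subset of $E/F$ has no nonzero period. Thus $S_Y$ lies in a single coset. By symmetry so does $S_X$, and therefore so does $V$.

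By (a), $F=E$. So $S_X\times S_Y$ is Zariski dense in $E\times E$. By $(*)$, an affine relation satisfied by $U$ would hold for $(x+y)^{-1/2}x(x+y)^{-1/2}$ for all $x,y\in\Omega$. These matrices fill an open set, so there is no such relation. ∎

The same proof works for the Cholesky factor $t(v)$, with $\varphi(v)=t(v)\,u\,t(v)'$. So for the Cholesky quotient, the nondegeneracy in Theorem 2(i) may be assumed of $V$ instead of $U$.

## 5. Proof of Theorem 2

We begin with two elementary remarks.

First, $\{g\in G:ge\in K\}$ is compact for compact $K\subset\Omega$. Indeed, $g$ maps the order interval $[-e,e]$ onto $[-ge,ge]$, which bounds both $g$ and $g^{-1}$. So stabilizers are compact, and orbits of closed subgroups are closed in $\Omega$.

Second, let $H$ be closed and transitive. By compactness of stabilizers, every continuous character $H\to(0,\infty)$ is the multiplier $f(hx)/f(x)$ of an $H$-power. Every $H$-power is smooth, because its multiplier is. It is also homogeneous, because $f(sx)/f(x)$ is $H$-invariant and hence independent of $x$.

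Assume (ii). Substitute $x=w(v)u$ for each fixed $v$. Then $(U,V)$ has density
$$f_1(w(v)u)\,f_2(w(v)(e-u))\,|\det w(v)|\,e^{-\sigma(v)}$$
on $(\Omega\cap(e-\Omega))\times\Omega$. This factorizes because $w(v)\in Hg_0$, so (i) holds.

Now assume (i). Since $U$ and $e-U$ lie in $\Omega$, (2) holds, and $W=w(V)$ is a Lukacs system. Let $\mu,\nu,\lambda$ be the laws of $X,Y,V$. Below, $c$ and $C$ denote positive constants.

### Step 1. A covariance bound

For $v\in\Omega$ define the norm $\|\ell\|_v=\max\{\ell(x):-v\le x\le v\}$. It is increasing and homogeneous of degree one in $v$, and $\|\ell\|_{ge}=\|g^*\ell\|_e$ for $g\in G$. We claim that
$$\operatorname{Var}_\theta\ell(V)\ge c\,\|\ell\|_{m(\theta)}^2\qquad(\theta\in\Theta,\ \ell\in E). \tag{9}$$

The covariance of $U$ is nonsingular, so
$$\operatorname{Var}_\theta\ell(V)\ge\operatorname{Var}_\theta\ell(X)\ge\mathbb E_\theta\operatorname{Var}(\ell(X)\mid V)\ge c\,\mathbb E_\theta\|\ell\|_V^2 .$$
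It therefore suffices to show $\mathbb P_\theta(V\ge c\,m(\theta))\ge\frac12$.

Put $\varepsilon=\delta/64$. Choose $k$ such that $e/k\le U\le e-e/k$ with probability at least $1-\varepsilon$. On this event $V\le kX$ and $Y/k\le X\le kY$. By independence and Fubini's theorem, there is a point $y$, depending on $\theta$, with $\mathbb P_\theta(y/k\le X\le ky)\ge1-\varepsilon$. Hence
$$\mathbb P_\theta(y/k\le V\le k^2y)\ge1-2\varepsilon .$$

By Lemma 3 and the Paley–Zygmund inequality,
$$\mathbb P_\theta\bigl(\eta(V)\ge\tfrac12\eta(m(\theta))\bigr)\ge\delta/16>2\varepsilon\qquad(\eta\in\overline{\Omega^*}).$$
The two events intersect for every $\eta$, so $m(\theta)\le2k^2y$. Thus $V\ge m(\theta)/(2k^3)$ with probability at least $\frac12$. This proves (9).

By Lemma 4, $m:\Theta\to\Omega$ is a diffeomorphism.

### Step 2. Blowing up at the vertex

We let $X$ tend to $0$ by tilting. This is a measure-theoretic counterpart of a limit used for continuous densities in [K2].

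For $\theta\in\Omega^*$, the function $\phi(t)=\theta(m(t\theta))$ satisfies $\phi'\le-c\phi^2$ by (9). So
$$\mathbb E_{t\theta}\,\theta(X)\le\phi(t)\le C/t. \tag{10}$$
Let $L_X,L_U$ be the Laplace transforms of $X,U$. They decrease in the order defined by $\overline{\Omega^*}$. Integrating (10) gives
$$s^{-C}L_X(\theta)\le L_X(s\theta)\le L_X(\theta)\qquad(s\ge1,\ \theta\in\Omega^*). \tag{11}$$

Fix $\theta_0\in\Omega^*$, and define
$$M_t(\theta)=\frac{L_X(t\theta)}{L_X(t\theta_0)},\qquad A_t(\theta)=\frac{L_U(t\theta)}{L_X(t\theta_0)} .$$
By (11), $M_t$ is bounded above and away from zero on compact subsets of $\Omega^*$, uniformly in $t$.

Let $f\in C_c(\Omega)$. Independence of $U$ and $V$ gives
$$\int f(v)A_t(w(v)^*\theta)\,\lambda(dv)=M_t(\theta)\,\frac{\mathbb E[f(X+Y)e^{-t\theta(X)}]}{L_X(t\theta)}. \tag{12}$$
Under the tilt by $e^{-t\theta(X)}$, $Y$ keeps its law, and $X\to0$ in probability by (10). So the last fraction tends to $\int f\,d\nu$ as $t\to\infty$.

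Take $\theta=\theta_0$ and $f\ge0$ with $\int f\,d\nu>0$. There is $s\ge1$ such that $w(v)^*\theta_0$ lies between $\theta_0/s$ and $s\theta_0$ for $\lambda$-almost every $v$ in the support of $f$. So (12) gives $A_t(s\theta_0)\le C$ and $A_t(\theta_0/s)\ge c$ for large $t$. Together with (11), this gives
$$c\,L_X(t\theta_0)\le L_U(t\theta_0)\le C\,L_X(t\theta_0)\qquad\text{for large }t.$$
Hence $A_t$ too is bounded above and away from zero on each compact subset of $\Omega^*$, for large $t$.

These functions are convex. So along a sequence $t\to\infty$, $M_t$ and $A_t$ converge locally uniformly to positive, continuous, decreasing functions $M$ and $A$. Passing to the limit in (12) gives
$$A(w(v)^*\theta)\,\lambda(dv)=M(\theta)\,\nu(dv).$$

Thus $\nu=a\lambda$ with $a>0$. Exchanging $X$ and $Y$ gives $\mu=b\lambda$ with $b>0$, and functions $B,N$ in place of $A,M$. By continuity in $\theta$, there is a set $\Omega_0$ of full $\lambda$-measure on which $w(v)e=v$ and
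$$A(w(v)^*\theta)=a(v)M(\theta),\qquad B(w(v)^*\theta)=b(v)N(\theta)\qquad\text{for all }\theta\in\Omega^*. \tag{13}$$

### Step 3. A transitive group

The equivalent measures $\mu,\nu,\lambda$ have a common support $S$. Since $\lambda=\mu*\nu$, we have $S+S\subset S$.

Let $v\in\Omega$, and choose $\theta_n$ with $m(\theta_n)=v/n$. The sum of $n$ independent copies of $V$ under $\mathbb P_{\theta_n}$ lies in $S$. It has mean $v$, and its variance is $O(1/n)$ by Lemma 3. So $v\in S$. Hence $\Omega_0$ is dense in $\Omega$.

Let $H$ be the closed group of all $h\in G$ such that
$$M\circ h^*=\chi_1(h)M,\qquad N\circ h^*=\chi_2(h)N$$
for some constants $\chi_i(h)$. The $\chi_i$ are continuous characters.

Fix $v_0\in\Omega_0$, and put $g_0=w(v_0)$ and $h_v=w(v)g_0^{-1}$. By (13), for $v\in\Omega_0$,
$$h_v\in H,\qquad h_vv_0=v,\qquad a(v)=a(v_0)\chi_1(h_v),\qquad b(v)=b(v_0)\chi_2(h_v).$$
The orbit $Hv_0$ is dense and closed in $\Omega$, so $H$ is transitive. We may now take $a$ and $b$ to be $H$-powers. Define the $H$-power
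$$\Delta=\frac1{ab}.$$

If $v\in\Omega_0$ ranges over a bounded set, then $(w(v)^*\theta_0)(e)=\theta_0(v)$ is bounded. So $w(v)^*\theta_0$ is dominated by a fixed multiple of $\theta_0$. By (13) and continuity, $\Delta$ is bounded on bounded subsets of $\Omega$. Being homogeneous, it has polynomial growth.

### Step 4. Convolution powers

We have $X=h_Vg_0U$, $Y=h_Vg_0(e-U)$ and $V=h_Vv_0$. So for any $H$-powers $f,g$, the variable $f(X)g(Y)$ equals $f(V)g(V)$ times a function of $U$. Therefore
$$(f\mu)*(g\nu)=\kappa\,fg\,\lambda\qquad\text{for some }\kappa\in(0,\infty].$$
Taking $f=\Delta^{n-1}/b$ and $g=1/a$ gives, by induction,
$$\lambda^{*n}=\kappa_n\,\Delta^{n-1}\lambda\qquad(n\ge1). \tag{14}$$
The constants are finite because $\lambda^{*n}$ is a probability measure.

Fix $\theta\in\Theta$ and write $m=m(\theta)$. Let $\lambda_\theta$ be the tilted law of $V$. By (14), $\lambda_\theta^{*(n+1)}$ is proportional to $\Delta\,\lambda_\theta^{*n}$. Let $\bar V_n$ be the average of $n$ independent samples from $\lambda_\theta$. Computing the mean of $\lambda_\theta^{*(n+1)}$ and using the homogeneity of $\Delta$, we get
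$$n\,\mathbb E[(\bar V_n-m)\Delta(\bar V_n)]=m\,\mathbb E\Delta(\bar V_n).$$

By smoothness and polynomial growth, there is $j\ge2$ with
$$|\Delta(v)-\Delta(m)-\langle\nabla\Delta(m),v-m\rangle|\le C(|v-m|^2+|v-m|^j)\qquad(v\in\Omega).$$
Also $\mathbb E|\bar V_n-m|^i=O(n^{-i/2})$ for every $i$. Letting $n\to\infty$ gives
$$\Gamma_\theta\,\nabla\log\Delta(m)=m. \tag{15}$$

### Step 5. The densities

Let $\psi:\Omega\to\Theta$ be the inverse of $m$, so that $D\psi(v)=-\Gamma_{\psi(v)}^{-1}$. Put
$$\sigma(v)=\nabla\log\Delta(v)-\psi(v).$$
By (15), $D\psi(v)v=-\nabla\log\Delta(v)$. Since $\nabla\log\Delta$ is homogeneous of degree $-1$, it follows that $D\sigma(v)v=0$. So $\sigma(sv)=\sigma(v)$ for $s>0$, and hence
$$D\sigma(v)=s\,D\sigma(sv).$$
By (9) and homogeneity, $D\sigma(sv)=O(s^{-2})$. Letting $s\to\infty$ shows that $\sigma$ is constant.

Consider the Radon measure $\lambda_0=e^{\sigma(\cdot)}\lambda$. Its Laplace transform $L_0$ has domain $\Theta+\sigma$. Its mean map $m_0=-\nabla\log L_0$ is the inverse of $\nabla\log\Delta$.

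For $h\in H$ we have $h^*\nabla\log\Delta(hv)=\nabla\log\Delta(v)$. So $\Theta+\sigma$ is a single orbit of $\{h^*:h\in H\}$. This orbit contains $\sigma+\Omega^*$, so it meets $\Omega^*$ and is therefore contained in $\Omega^*$. Since $0\in\Theta$, we get $\sigma\in\Omega^*$.

The same identity gives $h\,m_0(h^*\eta)=m_0(\eta)$. So $L_0\circ h^*=\chi(h)L_0$ for a continuous character $\chi$. By uniqueness of Laplace transforms, $h_*\lambda_0=\chi(h)\lambda_0$.

On a homogeneous space, a relatively invariant Radon measure is determined by its multiplier up to a constant factor. Hence $\lambda_0=f(x)\,dx$, where $f$ is an $H$-power with multiplier $1/(\chi(h)|\det h|)$. This proves (ii), with $f_1=bf$ and $f_2=af$.

### Step 6. The laws are Riesz

We use the following results of Vinberg [V1; V2, Ch. I].

* For a homogeneous cone, the identity component of $G$ is the identity component of a real algebraic group.
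* The identity component of a real linear algebraic group is a product $TK$, where $T$ is a closed connected triangular subgroup and $K$ is a compact subgroup. Its maximal connected triangular subgroups are conjugate.

If $f$ is an $H$-power, then $\nabla\log f$ is a rational map. To see this, choose $Z_1,\dots,Z_{\dim E}$ in the Lie algebra of $H$ such that the vectors $Z_iv_0$ form a basis of $E$. Each $\langle\nabla\log f(v),Z_iv\rangle$ is constant in $v$, and Cramer's rule applies.

Let $H_1\supset H$ be the group of all $g\in G$ that multiply both $f_1$ and $f_2$ by constants. It is defined in $G$ by the algebraic conditions
$$g^*\nabla\log f_i(gv)=\nabla\log f_i(v),\qquad i=1,2.$$
So its identity component has the form $TK$. This component is transitive because $\Omega$ is connected. The group $K$ fixes the point $\int_Kke\,dk\in\Omega$, so $T$ is transitive.

A connected triangular subgroup of $G$ acts freely on $\Omega$, because its elements have positive eigenvalues and stabilizers are compact. Thus $T$ is simply transitive, and $f_1,f_2$ are $T$-powers. ∎

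**Matrices.** By the last paragraph, a transitive connected triangular subgroup of $G$ is maximal among connected triangular subgroups. For positive definite matrices, $T$ is therefore conjugate to the group of maps $x\mapsto txt'$, with $t$ lower triangular with positive diagonal. By the QR decomposition, the conjugation can be taken orthogonal. The positive characters of the lower triangular group are products of powers of the $t_{jj}$. This gives (1).

**Symmetric cones.** On an irreducible symmetric cone with unit $e$, take $w(v)=P(v^{1/2})$, where $P$ is the quadratic representation. By continuity, (ii) gives $w(v)\in Hg_0$ for all $v$. Setting $v=e$ gives $g_0\in H$. So
$$f_i(P(v^{1/2})x)\,f_i(e)=f_i(v)f_i(x).$$
The continuous positive solutions of this equation are constant multiples of powers of the determinant [K3]. So (i) characterizes the nonsingular Wishart laws on every irreducible symmetric cone.

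## 6. A universally consistent test for the Wishart family

We return to the problem of [HR], now with both shape and scale unknown. Testing the gamma law through Lukacs's theorem goes back to Locke [Lo]. The statistic below is a Hilbert–Schmidt independence criterion [GBSS].

Let $X_1,\dots,X_{2n}$ be i.i.d. positive definite $d\times d$ matrices, with $d\ge2$ and $n>d(d+1)/2$. Form $(U_i,V_i)$ from $(X_{2i-1},X_{2i})$ as in Theorem 1. Put
$$a_i(s)=e^{-\operatorname{tr}sU_i}-\frac1n\sum_je^{-\operatorname{tr}sU_j},\qquad b_i(t)=e^{-\operatorname{tr}tV_i}-\frac1n\sum_je^{-\operatorname{tr}tV_j}.$$
With $P_0=W_d(d,I)$, define for each permutation $\pi$ of $\{1,\dots,n\}$
$$D_n(\pi)=\iint\Bigl[\frac1n\sum_ia_i(s)\,b_{\pi(i)}(t)\Bigr]^2P_0(ds)\,P_0(dt).$$
This is an explicit finite sum in the numbers $\det(I+U_i+U_j)^{-d}$ and $\det(I+V_i+V_j)^{-d}$.

Let $p_n$ be the fraction of permutations with $D_n(\pi)\ge D_n(\mathrm{id})$. Fix $\gamma\in(0,1)$. Reject the Wishart hypothesis if $p_n\le\gamma$, or if $V_1,\dots,V_n$ lie in an affine hyperplane.

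**Corollary 5.** Under every nonsingular Wishart law, the test rejects with probability at most $\gamma$. Under every other probability law on the positive definite matrices, it almost surely rejects for all large $n$.

*Proof.* Under a Wishart law the $V_i$ have a density, so a.s. they lie in no hyperplane. The $V_i$ are also exchangeable and independent of the $U_i$. Hence $\mathbb P(p_n\le\gamma)\le\gamma$.

Under any other law, Theorem 1(a) leaves two cases. If $V_1$ is concentrated on a hyperplane, the test rejects a.s. Otherwise $U_1$ and $V_1$ are dependent. By the strong law, Fubini's theorem and bounded convergence,
$$D_n(\mathrm{id})\to\iint\operatorname{Cov}\bigl(e^{-\operatorname{tr}sU_1},e^{-\operatorname{tr}tV_1}\bigr)^2P_0(ds)P_0(dt)\qquad\text{a.s.}$$
The limit is positive, by continuity and uniqueness of Laplace transforms.

For centered vectors, the average of $(\sum_ia_ib_{\pi(i)})^2$ over $\pi$ is $(\sum_ia_i^2)(\sum_ib_i^2)/(n-1)$. So the average of $D_n(\pi)$ is at most $1/(n-1)$. By Markov's inequality,
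$$p_n\le\frac1{(n-1)D_n(\mathrm{id})}\to0\qquad\text{a.s.}\qquad∎$$
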